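\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\pa}{\mbox{$2$-$14$-$3$}}
\newcommand{\pb}{\mbox{$3$-$41$-$2$}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Segments in floorplans: a short proof]
{Segments in floorplans and\\
(2-14-3, 3-41-2)-avoiding permutations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The segments of a floorplan are ordered from left to right and from bottom
to top. Asinowski, Barequet, Bousquet-M\'elou, Mansour and Pinter showed that
these pairs of orders are in bijection with the permutations that avoid
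\pa\ and \pb. We give a short, self-contained proof of their theorem. We mark
each point of the permutation as horizontal or vertical, like its segment, and
characterize the resulting markings by a local condition. Floorplans can then be
built one corner rectangle at a time, and the forbidden patterns turn out to be
the only obstructions to the existence of such a marking.
\end{abstract}

\keywords{Floorplans, rectangulations, permutation patterns, anti-Baxter
permutations.}

\maketitle

\section{Introduction}

A \emph{floorplan} is a tiling of a rectangle, called the \emph{box}, by finitely
many rectangles, no four of which share a point. Its \emph{size} is the number of
tiles. Its \emph{segments} are the maximal horizontal or vertical line pieces that
are made of sides of tiles and do not lie in the boundary of the box. Thus
segments never cross, and each endpoint of a segment lies on the boundary or in
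the interior of a perpendicular segment.

Ackerman, Barequet and Pinter~\cite{abp} encoded the relative positions of the
\emph{rectangles} of a floorplan by a Baxter permutation; see~\cite{acff} for a
recent account of this and related bijections. Asinowski, Barequet,
Bousquet-M\'elou, Mansour and Pinter~\cite{abbmp} did the same for
\emph{segments}. They attached to a floorplan $P$ of size $n+1$ a permutation
$S(P)$ of $[n]=\{1,\dots,n\}$. Their main theorem says that $S(P)$ carries exactly
the same information as the neighborhood relations between segments, and that the
permutations obtained are those that avoid \pa\ and \pb.

Their proof is, to our knowledge, the only one in the literature. It first
compares segments by cutting the box into four regions, and lists the possible
successors of a segment. For surjectivity, it chooses a direction for each point
of a permutation $\sigma$, draws a segment through the point, and checks that the
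drawing is a floorplan $P$. An appendix with eight cases then shows that
$S(P)=\sigma$.

We replace these geometric steps by one lemma: adding a rectangle in the lower
right corner of $P$ appends a point to $S(P)$, next to a prescribed row
(Lemma~\ref{lem:ext}). This lemma shows that $S$ is well defined. It also gives
surjectivity, provided that the induction remembers the directions of the
segments. What remains is a statement about permutations alone, proved with a
single rule for choosing directions.

Several ingredients come from earlier work. Deleting and inserting a corner
rectangle is a standard tool, used for rectangles by Hong et al.~\cite{hong} and
in~\cite{abp}, and in higher dimensions in~\cite{bmt}. The idea of first giving
directions to the points is from~\cite{abbmp}. So are the two halves of our
admissibility condition, which appear there in Observation~3.10 and in
Paragraph~C.1 of the proof of Proposition~3.12. The argument for our
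Lemma~\ref{lem:lean} occurs in their Lemma~3.8 and Appendix~B. Our contribution is
to use admissibility as a \emph{characterization} that passes through the corner
induction. No result of these papers is assumed below.

Section~\ref{sec:orders} defines the orders and the map $S$, and proves that $S$
is injective on equivalence classes. Section~\ref{sec:bij} determines its image.
Section~\ref{sec:final} contains two remarks.

\section{Orders between segments}\label{sec:orders}

\subsection{Neighbors}

\begin{Definition}\label{def:nei}
A segment $I$ is a \emph{left-neighbor} of a segment $J$, and $J$ is a
\emph{right-neighbor} of $I$, in the following three situations:
\begin{enumerate}
\item[(a)] $J$ is horizontal and its left endpoint is on $I$;
\item[(b)] $I$ is horizontal and its right endpoint is on $J$;
\item[(c)] $I$ and $J$ are vertical, some rectangle has its left side in $I$ and
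its right side in $J$, and no horizontal segment joins $I$ to $J$.
\end{enumerate}
Exchanging the two coordinates defines \emph{below-} and \emph{above-neighbors}.
The relations \emph{left of} and \emph{below} are the transitive closures of
``left-neighbor of'' and ``below-neighbor of''. Two floorplans are
\emph{S-equivalent} if some bijection between their segments preserves both
neighborhood relations and has an inverse that does too.
\end{Definition}

Condition (c) says that the space between $I$ and $J$ is a single rectangle.
Remark~\ref{rem:wording} compares it with the wording of~\cite{abbmp}. The
definitions are symmetric, so the following facts also hold in their reflected and
rotated forms.

\begin{Observation}\label{obs:basic}\mbox{}
\begin{enumerate}
\item If $I$ is left of $J$, then all interior points of $I$ have smaller
abscissas than all interior points of $J$.
\item If a rectangle has its left side in $I$ and its right side in $J$, then $I$
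is left of~$J$.
\item If a segment $X$ has a point directly and strictly above an interior point
of a horizontal segment $T$, then $X$ is above $T$.
\end{enumerate}
\end{Observation}

\begin{proof}
Statement (1) holds for neighbors and is transitive. In (2), either (c) applies,
or a horizontal segment joins $I$ to $J$ and we use (a) and (b).

For (3), suppose first that $X$ is horizontal. Some vertical line meets both $T$
and $X$ and contains no vertical segment. It passes from $T$ to $X$ through a pile
of rectangles, and we apply the rotated form of (2) to each of them. If $X$ is
vertical, it does not cross $T$. So its lower endpoint lies on $T$, or on a
horizontal segment to which the first case applies.
\end{proof}

\subsection{Adding a corner rectangle}

Let $A$ be the rectangle in the lower right corner of a floorplan $P$. Suppose that
the upper side of $A$ is an entire segment $L$. Let $V$ be the segment, or the side
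of the box, that contains the left side of $A$. Erase $L$ and prolong the segments
that stand on it down to the bottom of the box. This gives a floorplan $P'$ with
one rectangle and one segment fewer (Fig.~\ref{fig:ext}). We call $P$ a
\emph{horizontal extension of $P'$ along $V$}, and identify the other segments of
$P$, the \emph{old} ones, with those of $P'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\begin{scope}
\draw (0,0) rectangle (4,3);
\draw (0,2.3)--(3,2.3) (3,0)--(3,3) (1.5,1.5)--(3,1.5) (2.2,0)--(2.2,1.5);
\draw[very thick] (1.5,0)--(1.5,2.3);
\node[left] at (1.5,1.1) {$V$};
\node at (2,-0.45) {$P'$};
\end{scope}
\begin{scope}[xshift=6cm]
\fill[gray!20] (1.5,0) rectangle (4,0.7);
\draw (0,0) rectangle (4,3);
\draw (0,2.3)--(3,2.3) (3,0.7)--(3,3) (1.5,1.5)--(3,1.5) (2.2,0.7)--(2.2,1.5);
\draw[very thick] (1.5,0)--(1.5,2.3) (1.5,0.7)--(4,0.7);
\node[left] at (1.5,1.1) {$V$};
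\node[above] at (3.5,0.7) {$L$};
\node at (2.75,0.35) {$A$};
\node at (2,-0.45) {$P$};
\end{scope}
\end{tikzpicture}
\caption{A horizontal extension along $V$.}\label{fig:ext}
\end{figure}

The \emph{flip} of a floorplan is its reflection in a line of slope $-1$. It
exchanges ``horizontal'' with ``vertical'' and ``left'' with ``above'', and it
preserves the lower right corner. \emph{Vertical extensions} are the flips of
horizontal ones.

\begin{Observation}\label{obs:ext}
Every floorplan of size at least $2$ is a horizontal or vertical extension.
Conversely, every floorplan has a horizontal extension along the left side of its
box, and along each vertical segment that reaches the bottom.
\end{Observation}

\begin{proof}
The upper left corner of $A$ is a T-shaped junction, possibly on the boundary. The
stem of the T is an entire segment, and it is the upper or the left side of $A$.
For the converse, draw $L$ from $V$ to the right side of the box, at a distance
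from the bottom smaller than the height of every rectangle, and erase what lies
under it.
\end{proof}

By induction, a floorplan of size $n+1$ has $n$ segments.

\subsection{The S-permutation}

We identify a permutation $\sigma$ with its graph $\{(i,\sigma(i))\}$, which has
one point in each row and column. The other points fall into four \emph{quadrants}
of a given point, denoted NE, NW, SW and SE.

\begin{Definition}
A \emph{diagram} of a floorplan is a permutation, together with a bijection
$I\mapsto N_I$ from the segments to its points, such that
\begin{align*}
I \text{ is left of } J &\iff N_J \text{ is NE of } N_I,\\
I \text{ is below } J &\iff N_J \text{ is NW of } N_I.
\end{align*}
\end{Definition}

Turning a diagram upside down gives a diagram of the flipped floorplan. So the next
lemma, which is the heart of the proof, has a counterpart for vertical extensions.

\begin{Lemma}\label{lem:ext}
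Let $P$ be a horizontal extension of $P'$ along $V$, with new segment $L$. To a
diagram of $P'$, add a point $N_L$ in a new last column and in a new row
immediately above $N_V$ (in a new bottom row if $V$ is the side of the box). The
result is a diagram of $P$.
\end{Lemma}

\begin{proof}
\emph{Old segments.} By Observation~\ref{obs:basic}(2), the two orders are
generated by the pairs of segments such that one ends on the other, and the pairs
that contain opposite sides of a rectangle. Among old segments, these pairs are the
same in $P$ and $P'$. Moreover, $L$ has no right-neighbor and no below-neighbor, so
no chain between old segments passes through it. Hence old segments are related in
$P$ as they are in $P'$, and none of them is right of or below $L$.

Call an old segment \emph{low} if its point is lower than $N_L$, and \emph{high}
otherwise. We must show that the segments left of $L$ are the low ones, and that
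the segments above $L$ are the high ones.

\emph{Segments left of $L$.} If $V$ is the side of the box, then no segment is low
and none is left of $L$. Otherwise $V$ reaches the bottom, so no segment is below
$V$ and no point is SE of $N_V$. The low segments are therefore $V$ and the
segments left of $V$. These are the segments left of $L$, since $V$ is the only
left-neighbor of~$L$.

\emph{Segments above $L$.} Say that an old segment of $P$ \emph{overhangs} if it
has an interior point with a larger abscissa than $V$. Such a segment is above $L$
by Observation~\ref{obs:basic}(3). It is not left of $L$, by
Observation~\ref{obs:basic}(1), so it is high.

Let $Y$ be above $L$. Then $Y$ is equal to or above some above-neighbor $Z$ of $L$.
The segment $Z$ stands on $L$, or contains the upper side of a rectangle that
stands on $L$. So $Z$ overhangs and is high. As $N_Y$ is at least as high as
$N_Z$, the segment $Y$ is high too.

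Conversely, let $Y$ be high. If $V$ is the side of the box, or if $Y$ is right of
$V$, then $Y$ overhangs. Otherwise the diagram of $P'$ shows that $Y$ is above $V$.
Then $Y$ is equal to or above the horizontal segment through the upper endpoint of
$V$, and this segment overhangs. In all cases $Y$ is above $L$.
\end{proof}

The floorplan of size $1$ has the empty diagram. By Observation~\ref{obs:ext},
Lemma~\ref{lem:ext} and induction, \emph{every floorplan has a diagram}. Reading it
by columns and by rows gives the following.

\begin{Corollary}\label{cor:lin}
Two distinct segments satisfy exactly one of the relations left of, right of,
below, above. The relations ``left of or above'' and ``left of or below'' are
linear orders.
\end{Corollary}

The \emph{S-permutation} $S(P)$ maps $i$ to $j$ when the $i$th segment for the
first of these linear orders is the $j$th for the second. Since these are the
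orders of the columns and of the rows, the diagram of $P$ is unique and its
permutation is $S(P)$.

A point $q$ is a \emph{NE-neighbor} of a point $p$ if $q$ is NE of $p$ and no point
is both NE of $p$ and SW of $q$. Neighbors in the other three quadrants are defined
likewise.

\begin{Lemma}\label{lem:nei}
The segment $J$ is a right-neighbor (respectively, an above-neighbor) of $I$ if and
only if $N_J$ is a NE-neighbor (respectively, a NW-neighbor) of~$N_I$.
\end{Lemma}

\begin{proof}
By symmetry, it suffices to show that the left-neighbor pairs are the covering
pairs of the order ``left of''. A covering pair is a pair of neighbors, because
these generate the order. Conversely, let $I$ be a left-neighbor of $J$. In
case~(a), $I$ is the only left-neighbor of $J$, and in case~(b), $J$ is the only
right-neighbor of $I$; so $J$ covers $I$.

In case~(c), let $B$ be a rectangle between $I$ and $J$, and suppose that a segment
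$X$ is right of $I$ and left of $J$. An interior point of $X$ has its abscissa
strictly between those of $I$ and $J$, and is not inside $B$. By symmetry, assume
that it lies on or over the upper side of $B$. This side is then part of a segment
$T$, and $X$ is equal to or above $T$ by Observation~\ref{obs:basic}(3). If $I$ or
$J$ ended on $T$ at an upper corner of $B$, it would be below $X$, contrary to
Corollary~\ref{cor:lin}. Hence $T$ ends at both corners and joins $I$ to $J$, which
(c) forbids.
\end{proof}

Thus the neighborhood relations and the diagram determine each other.

\begin{Corollary}\label{cor:inj}
We have $S(P_1)=S(P_2)$ exactly when $P_1$ and $P_2$ are S-equivalent.
\end{Corollary}

\begin{Remark}\label{rem:wording}
In~\cite[Def.~2.1]{abbmp}, case~(c) asks that exactly one rectangle have its left
side in $I$ and its right side in $J$. Condition~(c) implies this: if there were
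two, the upper side of the lower one would join $I$ to $J$. By
Observation~\ref{obs:basic}(2), both wordings therefore give the same orders and
the same map $S$. For S-equivalence, their wording has to be understood as (c),
which is the reading that agrees with their Lemma~2.5 (neighbors are covering
pairs). Indeed, cut a box by two vertical segments $I$ and $J$. Divide the middle
strip either by two horizontal segments, or by one horizontal segment and a
vertical segment standing on it. Both floorplans have S-permutation $1324$, but a
literal count of rectangles would make $I$ and $J$ neighbors in the second one
only.
\end{Remark}

\section{The bijection with (2-14-3, 3-41-2)-avoiding permutations}\label{sec:bij}

Let $a,b,c,d$ be four points of a permutation, listed from left to right, with $b$
and $c$ in adjacent columns. They form an occurrence of \pa\ if their order from
bottom to top is $b,a,d,c$, and an occurrence of \pb\ if it is $c,d,a,b$. A
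permutation \emph{avoids} a pattern if it has no occurrence of it.

\begin{Theorem}[{\cite[Thm.~3.9]{abbmp}}]\label{thm:main}
For every $n\ge0$, the map $S$ gives a bijection from the S-equivalence classes of
floorplans of size $n+1$ to the permutations of $[n]$ that avoid \pa\ and \pb.
\end{Theorem}

By Corollary~\ref{cor:inj}, only the image of $S$ remains to be found. We show in
Proposition~\ref{prop:geo} that it consists of the permutations that have an
admissible orientation, and in Proposition~\ref{prop:perm} that these are the
permutations that avoid the two patterns.

\subsection{Admissible orientations}

\begin{Definition}
An \emph{orientation} of a permutation declares each point \emph{horizontal} or
\emph{vertical}. It is \emph{admissible} if
\begin{itemize}
\item each horizontal point has at most one NE-neighbor and at most one
SW-neighbor, and these neighbors are vertical;
\item each vertical point has at most one NW-neighbor and at most one SE-neighbor,
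and these neighbors are horizontal.
\end{itemize}
\end{Definition}

Reflecting a permutation in a horizontal or vertical line exchanges the two
patterns. It preserves admissibility if we also exchange horizontal and vertical
points. We shall use the following fact, and its reflections, without further
mention: \emph{the leftmost point and the lowest point of a nonempty NE quadrant of
$p$ are NE-neighbors of $p$, and if they coincide, then $p$ has no other
NE-neighbor.}

\begin{Proposition}\label{prop:geo}
An oriented permutation is the diagram of a floorplan, with each point oriented
like its segment, if and only if it is admissible.
\end{Proposition}

\begin{proof}
A horizontal segment has at most one right-neighbor and at most one left-neighbor,
namely the vertical segments on which it ends. The analogous statement holds for
vertical segments. So the condition is necessary, by Lemma~\ref{lem:nei}.

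For the converse we use induction, the empty permutation being trivial. Let $q$ be
the point in the last column; up to a flip, $q$ is horizontal. Removing $q$ does not
change the neighbor relations among the other points. They thus form an admissible
oriented permutation, which comes from a floorplan $P'$.

If $q$ is in the bottom row, let $V$ be the left side of the box. Otherwise, let
$v$ be the point in the row just under $q$, and let $V$ be its segment in $P'$. The
point $v$ is the highest point of the SW quadrant of $q$. By admissibility, it is
vertical and is also the rightmost point of this quadrant. So no point is SE of
$v$. Hence the vertical segment $V$ has no below-neighbor, and it reaches the
bottom.

In both cases $P'$ has a horizontal extension along $V$, by
Observation~\ref{obs:ext}. By Lemma~\ref{lem:ext}, this is the required floorplan.
\end{proof}

Fig.~\ref{fig:ex} shows this construction on an example.

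\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\draw (0,0) rectangle (3,3);
\draw[very thick] (1,0)--(1,3);
\node at (1.5,-0.6) {$1$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw (0,0) rectangle (3,3);
\draw (1,0)--(1,3);
\draw[very thick] (1,2)--(3,2);
\node at (1.5,-0.6) {$12$};
\end{scope}
\begin{scope}[xshift=9cm]
\draw (0,0) rectangle (3,3);
\draw (1,1)--(1,3) (1,2)--(3,2);
\draw[very thick] (0,1)--(3,1);
\node at (1.5,-0.6) {$231$};
\end{scope}
\begin{scope}[xshift=13.5cm]
\draw (0,0) rectangle (3,3);
\draw (1,1)--(1,3) (1,2)--(3,2) (0,1)--(2,1);
\draw[very thick] (2,0)--(2,2);
\node at (1.5,-0.6) {$2413$};
\end{scope}
\end{tikzpicture}
\caption{Building a floorplan for $2413$, whose points are oriented vertical,
horizontal, horizontal, vertical. The new segment is thick.}\label{fig:ex}
\end{figure}

\subsection{Admissible orientations and pattern avoidance}

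Say that a point $p$ \emph{leans} toward one of its quadrants if this quadrant
contains a point in a column adjacent to $p$ and a point in a row adjacent to $p$.
These two points may coincide.

\begin{Lemma}\label{lem:lean}
In a permutation that avoids \pa\ and \pb, a point with several neighbors in a
quadrant leans toward this quadrant.
\end{Lemma}

\begin{proof}
By reflection, we may consider the NE quadrant of a point $p$. Its leftmost point
$c$ differs from its lowest point $d$. Let $b$ be the point in the column just
before $c$. If $b\ne p$, then $b$ is SE of $p$, and $p,b,c,d$ is an occurrence of
\pa. So $p$ and $c$ are in adjacent columns. Let $a$ be the point in the row just
under $d$. If $a\neq p$, then $a$ is NW of $p$, and $a,p,c,d$ is an occurrence of
\pa. So $p$ and $d$ are in adjacent rows.
\end{proof}

\begin{Proposition}\label{prop:perm}
A permutation has an admissible orientation if and only if it avoids \pa\ and \pb.
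\end{Proposition}

\begin{proof}
Suppose that an admissibly oriented permutation contains one of the patterns. By
reflection, we may assume that it has an occurrence $a,b,c,d$ of \pa. In the NE
quadrant of $b$, the point $c$ is leftmost but not lowest, because of $d$. Hence
$b$ has several NE-neighbors, and is vertical. Its NW quadrant contains $a$, so $b$
has a unique NW-neighbor $e$. The point $e$ is horizontal, and is both the lowest
and the rightmost point of that quadrant. As $e$ is no higher than $a$, both $c$
and $d$ are NE of $e$. The points in the columns strictly between $e$ and $c$ are
no higher than $b$, so they are lower than $e$. Thus $c$ is leftmost but not lowest
in the NE quadrant of $e$ as well. The horizontal point $e$ then has several
NE-neighbors, a contradiction.

Conversely, suppose that the permutation avoids both patterns. Orient it as
follows:
\begin{center}
\emph{a point is vertical if it leans NE or SW, and horizontal otherwise.}
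\end{center}
No point leans toward two consecutive quadrants, since both would have to contain
the same point (for NE and NW, the point in the next row up). Hence horizontal
points lean neither NE nor SW, and vertical points lean neither NW nor SE. We use
only these two properties. They are exchanged by reflection, so it is enough to
check admissibility at horizontal points.

By Lemma~\ref{lem:lean}, a horizontal point has at most one NE-neighbor and at most
one SW-neighbor. It remains to exclude two horizontal points $p$ and $q$ such that
$q$ is a NE-neighbor of $p$. In that situation, $q$ is the leftmost point NE of
$p$, and $p$ is the rightmost point SW of $q$. A point in a column strictly between
them could then be neither higher than $p$ nor lower than $q$, which is impossible.
So $p$ and $q$ are in adjacent columns. With the coordinates exchanged, the same
argument puts them in adjacent rows. But then $p$ leans NE, a contradiction.
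\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Final remarks}\label{sec:final}

Proposition~\ref{prop:geo} says more than the theorem requires: it tells which
directions the segments can take within a given S-equivalence class. For
$12\cdots n$, for instance, the only constraint is that no two consecutive segments
be horizontal. This accounts for the Fibonacci numbers met
in~\cite[Sec.~4.2]{abbmp}.

The construction of~\cite{abbmp} has a feature that ours lacks: it draws the
floorplan on the graph of the permutation, with each segment passing through its
point. That paper also relates $S(P)$ to complete Baxter permutations, enumerates
the S-permutations and treats guillotine floorplans. We have not revisited these
further results.

\begin{thebibliography}{9}

\bibitem{abp}
E.~Ackerman, G.~Barequet and R.~Y.~Pinter,
A bijection between permutations and floorplans, and its applications,
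\emph{Discrete Appl. Math.} 154 (2006), 1674--1684.

\bibitem{abbmp}
A.~Asinowski, G.~Barequet, M.~Bousquet-M\'elou, T.~Mansour and R.~Y.~Pinter,
Orders induced by segments in floorplans and (2-14-3, 3-41-2)-avoiding
permutations,
\emph{Electron. J. Combin.} 20(2) (2013), \#P35.
Statement numbers refer to the September 2012 version of arXiv:1011.1889.

\bibitem{acff}
A.~Asinowski, J.~Cardinal, S.~Felsner and \'E.~Fusy,
Combinatorics of rectangulations: old and new bijections,
arXiv:2402.01483 (2024).

\bibitem{bmt}
N.~Bonichon, T.~Muller and A.~Tanasa,
Higher dimensional floorplans and Baxter $d$-permutations,
arXiv:2504.01116 (2025).

\bibitem{hong}
X.~Hong, G.~Huang, Y.~Cai, J.~Gu, S.~Dong, C.-K.~Cheng and J.~Gu,
Corner block list: an effective and efficient topological representation of
non-slicing floorplan,
in \emph{Proc. IEEE/ACM Int. Conf. on Computer-Aided Design}, 2000, 8--12.

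\end{thebibliography}

\end{document}
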